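\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
{\Large\bf Birkhoff Sections and Hydrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every nonsingular $C^\infty$ steady Euler flow on $S^3$, for any Riemannian metric, has a Birkhoff section. The same holds on every closed oriented three-manifold in which all embedded tori separate, and on an arbitrary closed oriented three-manifold if the set of closed flowlines is countable and nonempty. Neither analyticity nor genericity is assumed.

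The method also counts closed flowlines, with no restriction on the manifold. A nonsingular steady Euler field which is not an eigenfield of the curl has no closed flowline, or exactly two, or at least quadratically many as a function of the period.
\end{abstract}

\section{Introduction}

We show here that a steady motion of a perfect fluid on $S^3$ without stagnation points can always be reduced to an area-preserving map of a compact surface. The reduction is by a {\em Birkhoff section}: a surface, bounded by closed flowlines, which all other flowlines cross transversally in bounded time.

On $S^3$ such a surface must have boundary, so its existence contains the hydrodynamical Seifert Conjecture. Etnyre and Ghrist \cite{EG} proved that conjecture for real-analytic flows, by identifying rotational Beltrami fields with Reeb fields. On manifolds other than torus bundles, closed flowlines were later found by Hutchings and Taubes \cite{HT} and Rechtman \cite{Re} when the Bernoulli function is constant, and by Cieliebak and Volkov \cite{CV} when it is analytic. In these cases the flow is, up to time change, the Reeb flow of a stable Hamiltonian structure. This fails for smooth Euler flows in general \cite{CV}, and for them the existence of one closed flowline is very recent \cite{WE}.

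Birkhoff sections were constructed for generic Reeb flows of contact forms in \cite{CDHR,CM}, and for all of them in the preprint \cite{BS}. Cardona and Rechtman \cite{CR} constructed them for generic stable Hamiltonian flows. Taking the theorem of \cite{BS} as an input, we prove:

\medskip\noindent
{\bf Theorem A} {\em Let $X$ be a nonsingular $C^\infty$ steady Euler field on a closed oriented three-manifold $M$. Then $X$ has a Birkhoff section in each of the following cases:
\begin{itemize}
\item[(I)] every embedded torus in $M$ separates;
\item[(II)] the set of closed flowlines of $X$ is countable and nonempty.
\end{itemize}}

Case (I) covers $S^3$, all rational homology spheres, and all hyperbolic manifolds. In (II), ``countable'' includes finite. The word ``nonempty'' cannot be removed, because some hyperbolic torus bundles carry Euler flows with no closed flowline and no cross-section \cite{HT,CR}. We do not settle the remaining case, in which $M$ has a nonseparating torus and $X$ has uncountably many closed flowlines.

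That gap does not affect the counting of closed flowlines. Reeb flows have two or infinitely many \cite{CGHHL,LL}, and stable Hamiltonian flows with finitely many were classified in \cite{CR} under a nondegeneracy hypothesis. For Euler flows we obtain:

\medskip\noindent
{\bf Theorem B} {\em Let $X$ be a nonsingular $C^\infty$ steady Euler field on any closed oriented three-manifold $M$, and suppose that $\nabla\times X$ is not a constant multiple of $X$. Then one of the following holds:
\begin{enumerate}
\item $X$ has no closed flowline, and $M$ is a torus bundle over the circle;
\item $X$ has exactly two closed flowlines, the cores of a genus one Heegaard splitting of $M$;
\item for some $\kappa>0$ and all large $t$, there are at least $\kappa t^2$ geometrically distinct closed flowlines of period at most $t$.
\end{enumerate}}

The critical levels of a smooth Bernoulli function need not be stratified. In \S\ref{sec_Levels} we find enough structure in them to replace the singularity theory used in \cite{EG}. In \S\ref{sec_Local} we cut $M$ along invariant tori into pieces which have sections. In \S\ref{sec_Tori} we use Le Calvez's transverse foliations to pass across a torus with irrational flow; unlike the gluing of \cite{CR}, this needs no twisting near the torus. Theorems A and B are deduced in \S\ref{sec_Main}.

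Throughout, $M$ is closed and connected, the data on $M$ are $C^\infty$, and (co)homology has real coefficients.

\subsection{Euler flows}

\begin{dfn}{\em
Let $g$ be a metric and $\mu$ a volume form on $M$. A nonsingular vector field $X$, with dual form $\alpha=\iota_Xg$, is an {\em Euler field} if
\[ L_X\mu=0,\qquad \iota_Xd\alpha=-dB \]
for some function $B$, the {\em Bernoulli function}. Its curl $Y=\nabla\times X$ is defined by $\iota_Y\mu=d\alpha$.
}\end{dfn}

Put $\omega=\iota_X\mu$. Since $\iota_{[X,Y]}\mu=L_Xd\alpha=0$, the fields $X$ and $Y$ generate an action $\Phi$ of $\R^2$, where $\Phi_{(a,b)}$ is the time-one map of $aX+bY$. It preserves $\mu$, $d\alpha$ and $B$. A vector $e\ne0$ is a {\em period} of $x$ if $\Phi_e(x)=x$. Its {\em loop} is $t\mapsto\Phi_{te}(x)$, $0\le t\le1$. Set
\[ K=\{dB=0\},\qquad f=\alpha(Y)/\alpha(X). \]
On $K$ we have $Y=fX$, and both $K$ and $f|_K$ are $\Phi$-invariant. Off $K$ the two fields are independent, and the orbits of $\Phi$ are the components of the level surfaces of $B|_{M\setminus K}$. They are planes, cylinders, or tori, and $\alpha$ is closed on each of them. The tori, which are those of Arnold \cite{Ar}, will be called {\em regular}.

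An embedded invariant torus on which $X$ preserves a smooth area form is called {\em linear}. Regular tori are linear. The flowlines on a linear torus are the leaves of a closed one-form. So either they are all closed and parallel (the torus is {\em rational}), or the flow on it is minimal and uniquely ergodic (it is {\em irrational}). A {\em piece} is a component of the manifold obtained by cutting $M$ along finitely many disjoint linear tori.

\subsection{Birkhoff sections}\label{sec_Birkhoff}

A {\em Birkhoff section} is an immersed compact surface whose boundary, possibly empty, covers closed flowlines, whose interior is embedded in the complement of these and transverse to the flow, and which meets every flow segment of some fixed duration.

A {\em link} $L$ is a finite union of closed flowlines; links in a piece are taken in its interior. Let $M_L$ be the blow-up of $M$ along $L$, in which each component is replaced by its torus of normal directions. Vector fields tangent to $L$ lift smoothly to $M_L$. For $A\subset M$ write $A_L$ for the preimage of $A$.

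\begin{dfn}{\em
A {\em positive class} on a compact invariant set $A$ consists of a link $L\subset A$ and a \v Cech class in $\check H^1(A_L)$, represented by a closed one-form $\beta$ near $A_L$, such that
\[ \langle\beta,\nu\rangle:=\int\beta(X)\,d\nu>0 \]
for every invariant probability measure $\nu$ on $A_L$.
}\end{dfn}

Averaging $\beta$ along the flow for a long time gives a representative with $\beta(X)>0$ on $A_L$. Hence the class is also positive on all compact invariant sets close to $A$. It stays positive when $L$ is enlarged.

\begin{thm}[Schwartzman \cite{Sn}, Fried \cite{Fd}; see \cite{Hr,CDHR}]\label{thm_Fried}
If a piece $N$ has a positive class with link $L$, then the flow on $N_L$ has a connected global cross-section. The flow on $M$ has a Birkhoff section if and only if $M$ has a positive class.
\end{thm}

For the ``only if'' part, let $\beta$ be dual to the section. Its integral over a flow segment of duration $t$ in $M\setminus L$ is at least $t/C-C$, and by continuity the same is true in $M_L$.

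\begin{thm}[\cite{BS}]\label{thm_Reeb}
The Reeb flow of every smooth contact form on a closed three-manifold has a Birkhoff section.
\end{thm}

A finite invariant measure $\nu$ on a piece $N$ lifts to an invariant measure on $N_L$, and so defines a class $[\nu]_L\in H_1(N_L)$. The class is independent of the lift, because a circle homeomorphism has only one rotation number. By compactness it is continuous in $\nu$. If $L\subset L'$, then $[\nu]_{L'}$ maps to $[\nu]_L$.

\begin{lem}\label{lem_Dual}
If $M$ has no positive class, then some invariant probability measure $\nu$ has $[\nu]_L=0$ for every link $L$.
\end{lem}
\pf For each $L$, the compact convex set of classes $[\nu]_L$ contains $0$, since otherwise a separating functional would be a positive class. The nonempty compact sets $\{\nu:[\nu]_L=0\}$ decrease as $L$ grows, so they have a common point. \qed

\section{Geometric properties of Bernoulli levels}\label{sec_Levels}

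Let $D$ be a small disc transverse to $X$, with area form $\omega$. In flow box coordinates $(z,t)$ over $D$,
\[ X=\partial_t,\qquad Y=V(z)+u(z)\partial_t,\qquad \iota_V\omega=dB . \]
Thus $K\cap D=\{V=0\}$ and $f=u+\alpha(V)/\alpha(X)$. Let $\psi^s$ be the flow of $V$. If $P$ is a holonomy map of $X$ between two such discs, with transit time $\tau$, then
\begin{equation}\label{eq_Hol}
V\circ P=DP\cdot V,\qquad u\circ P=u-d\tau(V).
\end{equation}
At a zero of $V$ write $E=DV$; this matrix has trace zero. By (\ref{eq_Hol}), the linearised holonomy preserves $E$ and the restriction of $du$ to $\ker E$. The latter is also the restriction of $df$.

Fix finitely many such discs, with coordinates, meeting all flowlines. Fix countably many local return maps which represent all germs of return maps to these discs. The regular zeros of the coordinate components of $V$ and of the maps $P-\mathrm{id}$ form countably many curves. Call $c\in\R$ {\em generic} if it is a regular value of $f$ on $M$ and on each of these curves, and is not the value of $f$ at an isolated zero of $V$. By Sard's Theorem, almost every $c$ is generic.

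\begin{dfn}{\em
A closed flowline $\gamma\subset K$ is {\em tame} if there is an $R$ such that every point close to $\gamma$ has a period of length at most $R$ whose loop is homotopic to $\gamma$ in a tubular neighbourhood.
}\end{dfn}

These loops converge to $\gamma$ when the point does. In terms of the first return map $P$ at $p\in\gamma$, tameness says that, for $z$ near $p$, we have $P(z)=\psi^s(z)$ with $s=s(z)$ bounded. Indeed, the corresponding period is $(\tau(z)+\int_0^su(\psi^{s'}z)\,ds',\,-s)$.

\begin{prop}\label{prop_Generic}
Let $c$ be generic and $F=f^{-1}(c)$.
\begin{enumerate}
\item Each component of $F$ contained in $K$ is a linear torus. We call it a {\em critical torus}.
\item The rest of $K\cap F$ is a compact union $\Gamma_c$ of closed flowlines. Each compact invariant subset of $\Gamma_c$ has arbitrarily small neighbourhoods which are finite disjoint unions of solid tori, with its flowlines as cores.
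\item Every flowline in $\Gamma_c$ is tame.
\end{enumerate}
\end{prop}
\pf At $p\in K\cap F$ the matrix $E$ is not invertible, so it is nilpotent.

Suppose $E\neq0$. Near $p$ the zeros of $V$ lie on one of our curves, with tangent $\ker E$. Hence $df\ne0$ on $\ker E$, and $p$ is isolated in $K\cap F\cap D$. Write $E=k\,\omega(v,\cdot)\,v$ with $v\in\ker E$ and $df(v)=1$. Along the flowline of $p$, the number $k$ is constant and $|v|$ is bounded below. So $E\neq0$ on the closure of this flowline. Its limit points are therefore transversally isolated in $K\cap F$, and it is closed.

Along a flowline with $E=0$, the linearised flow preserves $df$ and $\omega$. It thus preserves the area $\mu/df$ on $TF$, and a length on $TF/X$. This proves (1), since on a component of $F$ inside $K$ no point is transversally isolated.

Project $X$ orthogonally to a field on $F$. As $Xf=O(|V|)$, this changes neither $X$ on $K\cap F$ nor its linearisation where $E=0$. By Schwartz's Theorem \cite{Sz}, a minimal set of a smooth flow on a closed surface is a zero, a closed orbit, or a whole torus. So a nonclosed flowline of $\Gamma_c$ would spiral onto a closed one in some direction of time. For the one-dimensional return map $\bar P$, or its inverse, this gives a monotone convergent orbit $y_n$. Denjoy's distortion estimate makes $D\bar P^n(y_0)$ comparable to $|y_{n+1}-y_n|$, which tends to $0$. This contradicts the invariant length.

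Hence all flowlines of $\Gamma_c$ are closed, and near each of them $\Gamma_c$ is the product of a circle with a closed set of fixed points of $\bar P$. Since $\Gamma_c$ contains no component of $F$, its compact invariant subsets have small neighbourhoods in $F$ made of disjoint annuli. Thickening these gives (2).

For (3), let $P$ be the first return map at $p\in\gamma\subset\Gamma_c$. Use Darboux coordinates, and put $\delta(z)=P(z)-z$. We need an elementary fact.
\begin{itemize}
\item[(S)] {\em If $|\delta(z)|\le\lambda|V(z)|$, and $\|DV\|\le1/(20\lambda)$ on the ball of radius $3|\delta(z)|$ about $z$, then $P(z)=\psi^s(z)$ with $|s|\le2\lambda$.}
\end{itemize}
Indeed, on this ball $V$ differs from $V(z)$ by at most $\frac{3}{20}|V(z)|$. So within time $\pm2\lambda$ the trajectory of $z$ meets the chord through $P(z)$ perpendicular to $V(z)$. On that chord $B$ is strictly monotone, and $B(P(z))=B(z)$.

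\step{Case I: $E\ne0$.} The matrix $DP(p)$ commutes with $E$ and fixes $\ker E$ pointwise, so it equals $\mathrm{id}+mE$ for some $m$. As $z\to p$, (\ref{eq_Hol}) gives
\[ E\delta=mEV+o(|\delta|+|V|),\qquad du_p(\delta)=-d\tau_p(V)+o(|\delta|+|V|). \]
Take $\ker E$ as first axis. Since $du_p\ne0$ on it, $\delta=GV+o(|V|)$ for a constant upper triangular matrix $G$. A change of coordinates $(z_1,z_2)\mapsto(\eps z_1,z_2/\eps)$ makes $\|E\|$ as small as we like and keeps $\|G\|$ bounded. Then (S) applies near $p$, and $\gamma$ is tame.

\step{Case II: $E=0$.} Now $DP(p)$ preserves area and $du_p=df_p\ne0$, so it fixes $\ker df_p$ pointwise. If it were not the identity, one of our curves would pass through $p$ tangent to $\ker df_p$, contrary to genericity. So $DP(p)=\mathrm{id}$. Choose Darboux coordinates $(x,y)$ centred at $p$ with $x=u-c$. By (\ref{eq_Hol}), the horizontal part of $\delta$ satisfies
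\begin{equation}\label{eq_Drift}
|\delta_x|\le C_0|V| .
\end{equation}

Call $z$ {\em $R$-bad} if $P(z)\neq\psi^s(z)$ for all $|s|\le R$. This is an open condition. It propagates along orbits of $P$ and of $\psi$, as long as the arcs of $\psi$ involved stay in the chart. Suppose that $\gamma$ is not tame, so that $R$-bad points accumulate at $p$ for every $R$. We show that a vertical segment through $p$ consists of non-tame points of $\Gamma_c$.

Put $\lambda_0=10C_0$. Take a closed square $Q$ about $p$ so small that $\|DV\|\le1/(20\lambda_0)$ and $\|DP-\mathrm{id}\|\le1/10$ on a much larger concentric square, and that all points of $K\cap F\cap Q$ are fixed by $P$. Consider the $P$-orbit of a $2\lambda_0$-bad point while it stays in $Q$. By (S) and (\ref{eq_Drift}), each step has $|\delta_x|\le|\delta|/10$. Consecutive steps differ by at most a tenth of their length. So the orbit moves monotonically up or down, and $\sum|\delta|\le C$ along it. By Poincar\'e recurrence, almost every such orbit leaves $Q$ in both directions of time.

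Fix a small $\eps>0$ and let $\lambda=1/(40\eps)$. Choose $\eps'\le\eps^2$ so small that arcs of $\psi$ of duration $2\lambda$ starting in $Q\cap\{|V|<\eps'\}$ stay well inside the chart. Let
\[ \Omega=\{z\in Q:\ |V|\ge\eps'\ \mbox{ or }\ \|DV\|\ge\eps\}. \]
Near each point of $\Omega$ there are two independent directions along which the first or second derivative of $B$ is nonzero. Lines in these directions locally meet each level set at most twice. Hence the regular level curves of $B$ at any one value have total length at most some $\ell_0$ in $\Omega$.

Let $R>\ell_0/\eps'+\lambda+\lambda_0$, and take a $100R$-bad point $z$ very near $p$. Put $z_s=\psi^s(z)$ for $0\le s\le R$. By Fubini's Theorem we may assume that the orbit of $z_s$ leaves $Q$ in both directions for almost every $s$. By (S), $|\delta(z)|>50R|V(z)|$. If $V(z)\ne0$, the arc $\{z_s\}$ is thus embedded and much shorter than one step of $P$, so the monotone orbits in $Q$ of distinct points $z_s$ are disjoint. They all lie on one level of $B$, and $\partial_sP^kz_s=V(P^kz_s)$. Therefore
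\[ \int_0^R\sum_{k:\ P^kz_s\in\Omega}|V(P^kz_s)|\,ds\le\ell_0 . \]
This is trivially true if $V(z)=0$.

We can thus choose an orbit which crosses $Q$ and for which the inner sum is less than $\eps'$. All its points have $|V|<\eps'$, so all are $2\lambda$-bad. At those outside $\Omega$ we have $|V|\le C\eps|\delta|$, with $C$ independent of $\eps$. This follows from (S) when $|\delta|$ is less than a small fixed multiple of $\eps$, and from $|V|\le\eps^2$ otherwise. Hence $\sum|V|\le C\eps$ along the orbit, and by (\ref{eq_Drift}) the coordinate $x$ varies by $O(\eps)$ along it.

Let $\eps\to0$ and $z\to p$. A subsequence of these orbits converges to a subset of $\{x=0,\,V=0\}\subset K\cap F$. This set is fixed pointwise, so the steps tend to zero, and the limit is the entire segment $Q\cap\{x=0\}$. Its points are limits of $2\lambda$-bad points with $\lambda\to\infty$, so none is tame.

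\medskip
The union of the non-tame flowlines of $\Gamma_c$ is therefore open in $F$. It is also closed, since tameness is an open condition in $\Gamma_c$. As $\Gamma_c$ contains no component of $F$, this union is empty. \qed

By a {\em singular level} we mean a component $\Lambda$ of a level set of $B$ which is neither a regular torus nor a single closed flowline. The surface $\Lambda\setminus K$ is a countable union of planes and cylinders. Each cylinder is foliated by the loops of its primitive period, which we call its {\em circles}. Fix an exhaustion $\emptyset=\mathcal D_0\subset\mathcal D_1\subset\cdots$ of $\Lambda\setminus K$, where $\mathcal D_m$ meets finitely many orbits, each in a compact disc or in an annulus bounded by circles. The sets $\overline{\Lambda\setminus\mathcal D_m}$ decrease to $K\cap\Lambda$.

\begin{lem}\label{lem_Hat}
On each plane in $\Lambda$ the function $f$ has a limit at infinity. Define $\hat f:\Lambda\to\R$ to be this limit on each plane, the mean of $f$ on each circle, and $f$ on $K$. Then $\hat f$ is continuous. If $c$ is generic and is not the value of $\hat f$ on a plane, then $\hat f-c$ and $f-c$ have the same sign near each critical torus of $f^{-1}(c)$.
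\end{lem}
\pf For $x$ on a cylinder let $\sigma_x$ be its circle. For $x$ on a plane $\Pi$ let $\sigma_x=\Pi\setminus\mathcal D_m$, with $m$ the last index such that $x\notin\mathcal D_m$. These sets are connected, and they approach $K$ uniformly when $x$ does.

Suppose that $x_n\to x\in K$, and that each $\sigma_{x_n}$ meets a given generic level $f^{-1}(c)$. The meeting points are not in $K$, hence not on critical tori, so they accumulate on $\Gamma_c$. By tameness, a subsequence of the $\sigma_{x_n}$ consists of circles converging to a flowline of $\Gamma_c$. Thus $x\in\Gamma_c$.

So if $x\notin\Gamma_c$, then $f-c$ has no zero on $\sigma_{x_n}$ for large $n$. This gives the last assertion. Applied to generic values on either side of $f(x)$, it shows that $f\to f(x)$ uniformly on $\sigma_{x_n}$, which gives the others. \qed

\begin{lem}\label{lem_NoCyl}
If $X$ has at most countably many closed flowlines, then no orbit of $\Phi$ is a cylinder.
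\end{lem}
\pf Otherwise take a short arc $x_s$ through a cylinder, with $B(x_s)=B(x_0)+s$. By the Implicit Function Theorem, $x_s$ has a period $(a_1(s),b_1(s))$ depending smoothly on $s$. The set of $s$ for which the orbit is compact is open, is dense by Sard's Theorem, and omits $0$. Take a component $J$ of it with an endpoint whose orbit is noncompact. Over $J$ there is a second, independent, smooth family of periods $(a_2,b_2)$. All these tori are irrational, so $b_2/b_1$ is a continuous function with irrational values. It is therefore constant, and $b_2$ is bounded.

Let $S(s)$ be the integral of $\alpha$ over the second loop. Since $\iota_{a_2X+b_2Y}\,d\alpha=-a_2\,dB$, we have $S'=a_2$. Also $|S|\ge|a_2|\min\alpha(X)-C$. By Gronwall's inequality, $a_2$ is bounded. So every orbit over $J$ is swept out by a fixed compact subset of $\R^2$. The same then holds at the endpoint, a contradiction. \qed

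\section{Sections near a Bernoulli level}\label{sec_Local}

Every component $\Lambda$ of a level set of $B$ has a basis of $\Phi$-invariant neighbourhoods bounded by regular tori: take components of $B^{-1}[b_1,b_2]$, with $b_1$ and $b_2$ regular values. Let $\Lambda$ be a singular level. For a closed set $J\subset\R$, let $A(J)$ be the set of points of $\hat f^{-1}(J)$ which are not on cylinders. It is compact and $\Phi$-invariant.

If $L\subset K\cap\Lambda$ is a link, then $\Phi$ lifts to $M_L$. A measure $\nu$ invariant under $aX+bY$ can be averaged to a $\Phi$-invariant one without changing $\int\beta(aX+bY)\,d\nu$ for closed $\beta$. So positivity need only be tested on ergodic measures of $\Phi$.

\begin{lem}\label{lem_Meas}
An ergodic $\Phi$-invariant probability measure on $\Lambda_L$ lies over $K\cap f^{-1}(c)$ for some $c$, and $Y=cX$ on its support.
\end{lem}
\pf Planes and cylinders carry no finite invariant measure, and $f|_K$ is invariant. It remains to consider the torus over a component $\gamma$ of $L$. There $Y-cX$ is tangent to the meridians, and acts on them by the projectivisation of $E$. The eigenvalues of $E$ are real, since otherwise $B$ has a strict transverse extremum along $\gamma$ and $\Lambda=\gamma$. So $Y-cX$ has zeros on each meridian, and its invariant measures are carried by those zeros. \qed

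\begin{lem}\label{lem_Contact}
For $\eps>0$, each of $A([\eps,\infty))$ and $A((-\infty,-\eps])$ has a positive class whose link lies in $K$.
\end{lem}
\pf Let $A$ be the first set. Every $\Phi$-invariant probability measure on $A$ gives $\alpha(Y)$ positive mean. So the average $\bar\alpha$ of $\Phi_e^*\alpha$ over a large square of vectors $e$ satisfies
\[ d\bar\alpha=d\alpha,\qquad \bar\alpha(X)>0\ \mbox{ on } M,\qquad \bar\alpha(Y)>0\ \mbox{ on }A . \]
As $\bar\alpha\wedge d\bar\alpha=\bar\alpha(Y)\mu$, this is a contact form near $A$, with Reeb field $Y/\bar\alpha(Y)$. Its kernel is a plane field on all of $M$. A cooriented plane field which is positive contact near a closed set is homotopic, relative to that set, to a contact structure (\cite{El}; \cite[Theorem 1.1]{BEM}). Hence some contact form on $M$ equals $\bar\alpha$ near $A$.

Theorems \ref{thm_Reeb} and \ref{thm_Fried} give a positive class $\beta$ for its Reeb flow. Each component of the link lies in $A$ or misses $A$. Those in $A$ lie in $K$, because $Y$ has no closed orbit on a plane. They therefore form a link $L$ for $X$. By Lemma \ref{lem_Meas}, on the support of an ergodic measure of $\Phi$ in $A_L$, the field $X$ is a positive multiple of the Reeb field. So $\beta$ is positive for $X$. For the second set, reverse the orientation of $M$. \qed

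The next lemma extends to Euler fields an argument for stable Hamiltonian structures from \cite{HT}.

\begin{lem}\label{lem_Flat}
For small $\eps>0$ there is a closed one-form $\beta_0$ near $A([-\eps,\eps])$ with $\beta_0(X)>0$.
\end{lem}
\pf By compactness it suffices to find $\beta_0$ near $A_0=A(\{0\})$. Let $O\supset A_0$ be open. By Hodge theory on a compact smooth neighbourhood of $A_0$ in $O$, a closed $L^4$ two-form $\zeta$ on $O$ can be written there as $d\xi+h$. Here $\xi\in W^{1,4}\subset C^0$, the form $h$ lies in a finite-dimensional space of smooth closed forms, and both depend linearly and continuously on $\zeta$. Choose primitives linearly for those $h$ which are exact near $A_0$. We see that the forms $\zeta$ which are exact near $A_0$ make up a closed subspace. Each of them has a continuous primitive near $A_0$, bounded on $A_0$ by $C_O\|\zeta\|_{L^4(O)}$.

Given $\eta>0$, let $\zeta$ equal $f\omega$ on $K\cap\Lambda\cap\{|f|<\eta\}$ and $0$ elsewhere. It is an invariant function times $\omega$, so it is closed on $M$. Its norm is $O(\eta)$. Let $O$ be the complement of $K\cap\Lambda\cap\{|f|\ge\eta\}$, and let $N_n$ be $\Phi$-invariant neighbourhoods decreasing to $\Lambda$. The forms $\zeta_n=1_{N_n}d\alpha$ are closed, and equal $d\alpha$ near $A_0$. They converge to $\zeta$ in $L^4(O)$, because $\Lambda\setminus K$ has volume zero. Hence $\zeta$ is exact near $A_0$.

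Apply the estimate on $M$ to $\zeta$, and the estimate on $O$ to $\zeta_n-\zeta$. Taking $\eta$ small and then $n$ large, we get a primitive $\xi$ of $d\alpha$ near $A_0$ which is as small as we like on $A_0$. Then $\alpha-\xi$ is closed, continuous, and positive on $X$ near $A_0$. Smooth it to obtain $\beta_0$. \qed

\begin{thm}\label{thm_Split}
Suppose that every embedded torus in $M$ separates, or that $X$ has at most countably many closed flowlines. Then finitely many disjoint linear tori cut $M$ into pieces each of which has a positive class.
\end{thm}
\pf We show that each component $\Lambda$ of a level set has a neighbourhood $N$, bounded by regular tori, which acquires a positive class once it is cut along finitely many critical tori in $\Lambda$. The link will lie in $K\cap\Lambda$ and miss those tori. This suffices: cover $M$ by finitely many such neighbourhoods and cut along all the tori involved, which are pairwise disjoint or equal.

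If $\Lambda$ is a regular torus or a closed flowline, use the class of $\alpha|_\Lambda$. So let $\Lambda$ be a singular level.

\step{Step 1: three regions.} Take $\eps$ and $\beta_0$ from Lemma \ref{lem_Flat}. Take positive classes $\beta_\pm$ on $A(\pm[\eps/2,\infty))$, with links $L_\pm$, from Lemma \ref{lem_Contact}. Choose generic values $c_\pm\in\pm(\eps/2,\eps)$ which $\hat f$ does not take on $L_\pm$ or on any $\partial\mathcal D_m$. If the closed flowlines are countable, choose them also so that $\Gamma_{c_\pm}=\emptyset$. Let $L$ consist of the components of $L_+$ with $f>c_+$ and those of $L_-$ with $f<c_-$.

Cut along the critical tori of $f^{-1}(c_\pm)$ in $\Lambda$. Cover $\Lambda\cap\Gamma_{c_\pm}$ by solid tori $W_j$ as in Proposition \ref{prop_Generic}(2), so small that $\beta_0$ and the relevant $\beta_\pm$ are defined on them. Both have positive period on the core. So in $H^1(W_j)$ they differ by a positive factor.

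Take $m$ large, and divide $\overline{\Lambda\setminus\mathcal D_m}$ into the compact sets
\[ \Lambda_-=\{\hat f\le c_-\},\qquad \Lambda_0=\{c_-\le\hat f\le c_+\},\qquad \Lambda_+=\{\hat f\ge c_+\}. \]
The form $\beta_*$ is defined near $(\Lambda_*)_L$, for $*\in\{-,0,+\}$. By Lemma \ref{lem_Hat}, two regions adjacent to a critical torus lie on opposite sides of it, so the cut has separated them there. Their remaining overlaps are compact subsets of the $W_j$, made of closed flowlines and circles. By tameness, each of these curves generates $H_1(W_j)$.

\step{Step 2: the discs and annuli.} The boundary of a disc of $\mathcal D_m$ lies in one region $\Lambda_*$. The form $\beta_*$ is defined on the whole plane containing the disc, so its period on that boundary is zero.

Now consider a cylinder with period $(a,b)$. The integral of $\alpha$ is the same over all its circles. We claim that it is nonzero, and that far out in either end the relevant $\beta_*$ has a period of the same sign on the circles. Let a sequence of circles go out an end and converge in $M_L$ to a loop, which passes over a point $p\in K$.

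Suppose $a+bf(p)=0$. Then $b\neq0$, and the circles shrink to $p$ in $M$. They project to nonconstant closed trajectories of $V$ with period $|b|$. Divide the velocity along each by its maximal norm and pass to a limit. This gives a nonzero periodic solution of $\dot v=Ev$ with mean zero, so $E$ has nonreal eigenvalues. Then $p$ is a strict local extremum of $B|_D$. This is absurd, as the circles lie on the level of $p$.

So $a+bf(p)\ne0$, and the limit loop lies over a closed flowline. Average its measure under $\Phi$ to get $\nu$. By Lemma \ref{lem_Meas}, the periods of $\beta_*$ and $\alpha$ on the loop are $(a+bf(p))\langle\beta_*,\nu\rangle$ and $(a+bf(p))\int\alpha(X)\,d\nu$. This proves the claim. Lengthen the finitely many annuli of $\mathcal D_m$ so that it applies to their boundary circles, keeping $\hat f\ne c_\pm$ on these.

\step{Step 3: a twisted class.} Give each disc the zero class and each annulus the class of $\alpha$. Then $\Lambda_L$, cut along the critical tori, is a union of compact sets without triple intersections, each with a class. The classes agree on the boundaries of the discs. On the other overlaps they agree up to positive factors. These overlaps form finitely many disjoint compact {\em walls}: those of Step 1, and the boundary circles of the annuli. Each wall lies in a solid torus, still denoted $W_j$, and the classes on it are restrictions of nonzero classes on $W_j$.

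The factors define a rank one local system $\mathcal L$ with positive holonomy. By Mayer--Vietoris the classes glue to a class $y$ with coefficients in $\mathcal L$. By continuity of \v Cech cohomology, $\mathcal L$ and $y$ extend over a neighbourhood of $\Lambda_L$ in the cut manifold.

Choose small disjoint open neighbourhoods $O_j\subset W_j$ of the walls. Each point of $O_j$ then lies on a loop, within its $\Phi$-orbit, on which $\mathcal L$ is trivial and $y\ne0$. This follows from tameness near a flowline, and from the Implicit Function Theorem near a circle. Take $N$ so thin that the logarithm $\lambda$ of the holonomy of $\mathcal L$ is represented on $N$ by a closed form supported in $\bigcup O_j$.

\step{Step 4: untwisting.} We show that $\lambda=0$. In the countable case there are no walls, by Lemma \ref{lem_NoCyl} and the choice of $c_\pm$. So suppose that all tori separate. Each component $N'$ of the cut neighbourhood is then embedded in $M$.

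Let $T$ be a component of $\partial N'$. If $T$ misses all the $O_j$, then $\lambda|_T=0$. If it meets one, then it contains a loop as above, so $H^1(T;\mathcal L)\ne0$. A nontrivial rank one local system on a torus has no cohomology, so again $\lambda|_T=0$. After subtracting an exact form supported near $\partial N'$, we may thus extend $\lambda$ by zero to $M$. Its Poincar\'e dual $\sigma\in H_2(M)$ comes from the union $\mathcal U$ of the $O_j$ and of disjoint tubular neighbourhoods of the tori $T$.

The inclusion $\mathcal U\to M$ factors through the space obtained by attaching to $\mathcal U$ the mapping cylinders of $O_j\to W_j$. This space has an open cover of multiplicity two by sets with abelian fundamental groups. By Gromov's Vanishing Theorem \cite{Gr}, its two-dimensional classes have simplicial norm zero. Hence so does $\sigma$. By Gabai \cite[Corollary 6.18]{Ga}, the simplicial norm on $H_2(M)$ is twice the Thurston norm, and the null space of the latter is spanned by embedded spheres and tori \cite{Th}. These all separate, since a nonseparating sphere with a small handle added is a nonseparating torus. So $\sigma=0$ and $\lambda=0$.

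\medskip
Thus $y$ is an ordinary class. On each $(\Lambda_*)_L$ it is a positive, locally constant multiple of $\beta_*$. By Lemma \ref{lem_Meas} it is positive on $\Lambda$, and hence on $N$ after $N$ is shrunk once more. \qed

\section{Le Calvez's Theorem and irrational tori}\label{sec_Tori}

Consider a piece $N$ whose boundary is nonempty and consists of irrational tori. Call it {\em thick} if, for some link $L_0$, the flow on $N_{L_0}$ has a connected cross-section of negative Euler characteristic.

\begin{prop}\label{prop_Thick}
Let $N$ be thick, let $T$ be a component of $\partial N$, and let $v\in H_1(T)$ be the class of the invariant probability measure on $T$.
\begin{enumerate}
\item For some $\kappa>0$ and all large $t$, $N$ contains at least $\kappa t^2$ closed flowlines of period at most $t$.
\item Let $\nu$ be a finite invariant measure on $N$, and let $c\in H_1(\partial N)$ map to $[\nu]_L$ for every link $L$. Then the component of $c$ in $H_1(T)$ is a nonnegative multiple of $v$.
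\end{enumerate}
\end{prop}

The use of an irrational boundary to force infinitely many periodic points is due to Cardona and Rechtman \cite{CR}, following Le Calvez \cite{LC2}. The action of a fixed point with respect to an arbitrary invariant measure, which underlies (2), was studied by Wang \cite{Wa}. Our tool is the following.

\begin{thm}[Le Calvez \cite{LC1}; B\'eguin, Crovisier, Le Roux \cite{BCL}]\label{thm_LC}
Let an isotopy join the identity to a homeomorphism $h$ of an oriented surface $S$ without boundary. Then there are a closed set $Z\subset S$, an isotopy $I$ from the identity to $h$ fixing $Z$, and an oriented topological foliation of $S\setminus Z$, with these properties. The trajectories of $I$ are homotopic to those of the given isotopy. For $x\notin Z$, the trajectory $I(x)$ is homotopic in $S\setminus Z$, with fixed endpoints, to a path positively transverse to the foliation.
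\end{thm}

We call such a path the {\em transverse trajectory} of $x$.

\medskip\noindent{\em Proof of Proposition \ref{prop_Thick}: }
In (2) we may subtract the part of $\nu$ on $T$ from both $\nu$ and $c$, and so assume $\nu(T)=0$.

Let $\Sigma\subset N_{L_0}$ be the cross-section, and $C_0$ a component of $\Sigma\cap T$. In the cover of $N_{L_0}$ with group $\pi_1(T)$, the cover $\hat\Sigma$ of $\Sigma$ with group $\pi_1(C_0)$ is a cross-section. Its return map $\phi$ lifts a fixed iterate of the return map of $\Sigma$. It preserves the area $\omega$ and the transverse measure $\hat\nu$ induced by $\nu$, both locally finite.

A hyperbolic metric on $\Sigma$ with geodesic boundary compactifies $\hat\Sigma$ to a closed annulus $\A$, with boundary $C_0\cup C_\infty$. The circle $C_\infty$ consists of the ideal points and the noncompact boundary lines. The map $\phi$ extends to $\A$. Fix a lift $\tilde\phi$ to the universal cover of $\A$, and write $\rot$ for its rotation number.

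On $C_0$ the rotation number is an irrational $\theta$. On $C_\infty$ it is a rational $\rho$, by Nielsen--Thurston theory: for an iterate it is a fractional Dehn twist coefficient, up to sign and an integer \cite[Theorem 4.16]{IK}. Orient $C_0$ so that $\rho<\theta$. In the corresponding basis of $H_1(T)$, the class $v$ is a positive multiple of $(1,\theta)$. Write $(c_1,c_2)$ for the component of $c$.

Fix $\rho<r_0<r_1<\theta$. For some $n$, the angular displacement of $\tilde\phi^n$ is less than $nr_0$ outside a compact set $\mathcal K\subset\A\setminus C_\infty$. Integrating this displacement minus $nr_0$ gives
\begin{equation}\label{eq_Mass}
m(\A)\le C\,m(\mathcal K)
\end{equation}
for every finite $\phi$-invariant measure $m$ with $\rot\ge r_1$ almost everywhere.

Let $r=p/q>\rho$ be in lowest terms, with $q>0$, and put $h=\phi^q$. Attach collars $H_0=C_0\times[0,\infty)$ and $H_\infty=C_\infty\times[0,\infty)$ to $\A$, and extend $h$ over them as a product. We get an open annulus $S$, with ends $0$ and $\infty$. Apply Theorem \ref{thm_LC} to an isotopy corresponding to the lift $\tilde\phi^q-p$. The rotation numbers $q\theta-p$ and $q\rho-p$ on the collars are nonzero, so $Z$ is a compact subset of the interior of $\A$.

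Orient things so that a loop of positive winding crosses an arc from $0$ to $\infty$ positively. For $z\in Z\cup\{0,\infty\}$ let $\xi_z$ be the cohomology class given by intersection with an arc from $0$ to $z$. Thus $\xi_0=0$, and $\xi_\infty$ is the winding number.

\step{Step 1: the ends.} {\em For $e\in\{0,\infty\}$, the collar $H_e$ lies in an open annulus $U_e$ which is a union of leaves tending to $e$. The leaves of $U_\infty$ start at $\infty$. Those of $U_0$ start at $0$ if $r<\theta$, and end there if $r>\theta$.}

No closed leaf is essential in $S$. Such a leaf would be disjoint from its image under $h$. Inside $\A$ this contradicts preservation of area. If the leaf meets a collar, then it and its image reach the same outermost invariant circle, which two disjoint essential curves cannot do.

Lift the foliation and the isotopy to the annular cover, with group $\pi_1(H_e)$, of the component of $S\setminus Z$ containing $H_e$. We regard $H_e$ as an invariant neighbourhood of one end of this cover. There are no closed leaves in it. Its simple closed transversals are essential, and meet each leaf at most once.

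The leaf of a recurrent point of $H_e$ meets a closed transversal, obtained by closing up a transverse trajectory. By Poincar\'e--Bendixson theory, a leaf which meets no closed transversal is a proper line with all closed transversals on one side. A transverse path crosses such a line at most once. Since every orbit in $H_e$ accumulates on recurrent points in both directions of time, such a line misses $H_e$.

So every leaf through $H_e$ meets a closed transversal, and therefore lies in the limit set of no leaf. A half-leaf leaving a closed transversal on the side of $e$ accumulates at $e$. Its limit set is connected and misses $H_e$, so it converges to $e$. The opposite half-leaf accumulates at the other end. It follows that all closed transversals meet the same leaves, and that the union of these leaves is an open annulus containing $H_e$. It projects injectively to $S$, because each of its leaves has a tail in $H_e$. Call the image $U_e$. The direction of its leaves is given by the sign of the rotation number on $H_e$.

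\step{Step 2: limit sets.} {\em Each limit set of a leaf is $\{0\}$, is $\{\infty\}$, or is contained in $Z$.}

By Step 1, any other limit set is a compact subset of the interior of $\A$ which contains a point outside $Z$. By Poincar\'e--Bendixson theory it is the frontier of an open disc in the sphere $S\cup\{0,\infty\}$, and transverse paths cross this frontier in one direction only. So $h$ or $h^{-1}$ maps the disc into itself, and omits a set of positive area. Either the disc or its complement has finite area, a contradiction.

\medskip
We can now prove (1). For $r_1\le r<\theta$, a leaf of $U_0$ can end at neither $0$ nor $\infty$, so $Z\ne\emptyset$. This gives a $\phi$-orbit of period $q$ and rotation number $p/q$, and a closed flowline in $N$ of period at most $Cq$. The number of such fractions with $q\le t/C$ grows quadratically in $t$.

Each flowline comes from boundedly many fractions. Indeed, suppose it meets $\Sigma$ in $k$ points. Then at most $Ck$ points of $\mathcal K$ lie over it, while each periodic $\phi$-orbit over it has at least $k/C$ points. Apply (\ref{eq_Mass}) to the counting measure on any finite union of the orbits in question.

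\step{Step 3: the flux through a leaf.} Let $z\in Z$. The isotopy identifies the mapping torus of $h$ with $S\times S^1$, and the closed orbit of $z$ with $\{z\}\times S^1$. Pull $\xi_z$ back to the complement of this orbit. The resulting class vanishes near the mapping torus of $H_\infty$. So on the mapping torus of $h|_{\hat\Sigma}$, blown up along the orbit, it is represented by a smooth closed form with compact support, zero near $C_\infty$.

Let $w_z(x)$ be the integral of this form along the flow from $x$ to $h(x)$. This is a continuous function with compact support on $\hat\Sigma$ blown up at $z$. Define $w_z(z)$ as its mean on the blown-up circle, which is the same for all invariant probability measures there. For $x\ne z$,
\[ w_z(x)=\int_{I(x)}\eta_z , \]
where $\eta_z$ is a closed form on $S\setminus\{z\}$ which represents $\xi_z$ and vanishes near $H_\infty$. In particular $w_z=0$ on $Z\setminus\{z\}$. By continuity, $w_z(z)=0$ if $z$ is not isolated in $Z$. Put $w_0=0$ and $\eta_0=0$.

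Summing our form over the sheets of the covering gives a closed form on $N_L$, where $L$ is $L_0$ together with the flowline under $z$. On $T$ its class is $(c_1,c_2)\mapsto qc_2-pc_1$, and it vanishes on the rest of $\partial N$. The hypothesis of (2) therefore gives
\begin{equation}\label{eq_Action}
\int w_z\,d\hat\nu=q(c_2-rc_1)\qquad\mbox{for every } z\in Z .
\end{equation}

Let $\ell$ be a leaf outside $U_\infty$. Choose $z^-,z^+\in Z\cup\{0\}$ in its backward and forward limit sets, and put $w=w_{z^+}-w_{z^-}$. We claim that
\begin{equation}\label{eq_Flux}
\int w\,d\hat\nu\ge0,
\end{equation}
{\em with strict inequality if $\ell$ meets the transverse trajectory of a point in the support of $\hat\nu$.}

By Step 2, $\ell$ is closed in $S\setminus Z$, and its class there is $\xi_{z^+}-\xi_{z^-}$. Let $i(x)\ge0$ be the number of times the transverse trajectory of $x$ meets $\ell$, not counting its endpoint. Then, off $Z$,
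\[ i=w+b\circ h-b , \]
where $b$ is locally bounded and vanishes near $H_\infty$. The coboundary has integral zero. To see this, truncate $b$ at $\pm n$. The truncated coboundaries have integral zero, their positive and negative parts increase to those of $b\circ h-b$, and that negative part is at most $|w|$. Hence the integrals of $w$ and $i$ over the complement of $Z$ agree. The latter is positive in the case stated, since crossing $\ell$ during three consecutive transverse trajectories is an open condition. The same argument with area in place of $\hat\nu$ shows that $z^+\ne z^-$.

To account for atoms on $Z$, we check that
\begin{equation}\label{eq_Atom}
w_{z^+}(z^+)\ge0\ge w_{z^-}(z^-)
\end{equation}
whenever these points are in $Z$. Suppose this fails at $z=z^+$ or $z=z^-$. Then $z$ is isolated in $Z$. On orbit segments contained in a small closed disc $D$ about $z$, the sums of $w$ tend uniformly to $-\infty$ with the length. Since $i\ge0$, it is enough to find arbitrarily long such segments with both endpoints in a fixed compact subset of $D\setminus\{z\}$.

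If a set of positive area stays in $D$ for all positive or all negative time, use a recurrent point of it. Otherwise almost every point very near $z$ stays in $D$ for a long time, and leaves it in both directions; use its maximal segment in $D$. This proves (\ref{eq_Atom}), and with it (\ref{eq_Flux}).

\step{Step 4: the case $r<\theta$.} Apply (\ref{eq_Flux}) to a leaf of $U_0$. With (\ref{eq_Action}) this gives
\begin{equation}\label{eq_Lower}
c_2-rc_1\ge0\qquad(\rho<r<\theta).
\end{equation}
The annuli $U_0$ and $U_\infty$ are disjoint. A leaf outside both has $z^\pm\in Z$, so (\ref{eq_Action}) forces equality in (\ref{eq_Flux}). Hence, for $x\notin Z$ in the support of $\hat\nu$, the transverse trajectory of $x$ lies entirely in $U_0$ or entirely in $U_\infty$. In particular, $m=\hat\nu|_{U_0}$ is $h$-invariant. It is finite, because $U_0$ misses a neighbourhood of $C_\infty$.

There is a point $z\in Z$ with $w_z(z)\le0$. If some leaf lies outside $U_0\cup U_\infty$, use (\ref{eq_Atom}). If not, $Z$ separates $S$, and so has a non-isolated point.

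The form $\eta_z$ is exact on $U_\infty$, and represents the winding class on $U_0$. So, $\hat\nu$-almost everywhere, $w_z$ is a coboundary on $U_\infty$, and is the angular displacement of $\tilde\phi^q-p$ plus a coboundary on $U_0$. These coboundaries integrate to zero as before. By (\ref{eq_Action}),
\begin{equation}\label{eq_Upper}
c_2-rc_1\le\int(\rot-r)\,dm .
\end{equation}

\step{Step 5: conclusion.} Suppose that $c_2>\theta c_1$. By (\ref{eq_Mass}), applied after averaging over $\phi$, the mass $m(\rot>r)$ is at most $C\hat\nu(\mathcal K)$ for all $r\ge r_1$. If no recurrent point had rotation number greater than $\theta$, the right side of (\ref{eq_Upper}) would be at most $C\hat\nu(\mathcal K)(\theta-r)$. This is impossible as $r\uparrow\theta$. So some recurrent point has rotation number $\theta'>\theta$.

Now take $r\in(\theta,\theta')$, with its own foliation. That point yields a closed transverse loop of positive winding. A leaf from $\infty$ to $0$ has class $-\xi_\infty$, which is negative on this loop, so there is no such leaf. The leaves of $U_0$ therefore run from $Z$ to $0$. Then (\ref{eq_Action}) and (\ref{eq_Flux}) give $c_2\le rc_1$. Letting $r\downarrow\theta$ contradicts our supposition.

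So $c_2\le\theta c_1$. Together with (\ref{eq_Lower}), this gives $c_2=\theta c_1$ and $c_1\ge0$. \qed

\begin{lem}\label{lem_Thin}
Let $N$ be a piece with a positive class, whose boundary is nonempty and irrational. If $N$ is not thick, then it is $T^2\times[0,1]$ without closed flowlines, or a solid torus whose core is its only closed flowline. In both cases, any class on a boundary torus which is positive on the flow extends to a positive class on $N$.
\end{lem}
\pf The cross-section of $N_L$ is a disc or an annulus. The return map of a disc has a fixed point, which is interior because the boundary is irrational. Blowing it up, we may assume that the cross-section is an annulus. There is now no interior periodic orbit, since blowing one up would make $N$ thick. By the Lefschetz Theorem, the return map does not exchange the boundary circles. So $N_L\cong T^2\times[0,1]$, which gives the two cases.

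By Franks \cite{Fr}, an area-preserving homeomorphism of the closed annulus which is isotopic to the identity and has two different rotation numbers has interior periodic points. Hence the classes of all invariant measures lie on one ray in $H_1(N_L)$. The last assertion follows. \qed

\section{Sections and closed flowlines of Euler flows}\label{sec_Main}

\noindent{\em Proof of Theorem A: }
Start from the decomposition of Theorem \ref{thm_Split}. We remove its tori.

A rational torus $T$ occurs only in case (I). It then separates, so it lies between two different pieces $N_1$ and $N_2$. Scale their positive classes to have the same value on a flowline $\gamma\subset T$, and add $\gamma$ to the link. The classes now agree on the annulus $T\setminus\gamma$, so they glue. Every ergodic measure on the blow-up lies in the closure of one of the two sides, where the glued class is the pull-back of a positive one. So $N_1\cup N_2$ has a positive class. We may thus assume that all the tori are irrational.

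By Lemma \ref{lem_Thin}, a piece which is not thick can be merged with any different piece adjacent to it, and the union has a positive class. Repeat this as long as possible. We cannot end with a single $T^2\times[0,1]$ without closed flowlines, glued to itself, since that violates both (I) and (II). If no torus remains, we are done by Theorem \ref{thm_Fried}. Otherwise all pieces $N_j$ are thick.

Suppose that $M$ has no positive class, and take $\nu$ from Lemma \ref{lem_Dual}. Write $\nu=\sum\nu_j$, with $\nu_j$ an invariant measure on $N_j$. No link meets the tori. For each $L$, the Mayer--Vietoris sequence
\[ \bigoplus_TH_1(T)\longrightarrow\bigoplus_jH_1((N_j)_L)\longrightarrow H_1(M_L) \]
provides classes $c_T\in H_1(T)$ with $[\nu_j]_L=\sum\pm c_T$. The sum is over the components of $\partial N_j$, and the two sides of each torus have opposite signs. The possible choices of $(c_T)$ form a nonempty affine subspace of a fixed finite-dimensional space, which decreases as $L$ grows. So one choice serves for all $L$.

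Apply Proposition \ref{prop_Thick}(2) on both sides of $T$. It shows that $c_T$ and $-c_T$ are nonnegative multiples of the same nonzero class, so $c_T=0$. Then $[\nu_j]_L=0$ for all $L$. Since $N_j$ has a positive class, $\nu_j=0$ for every $j$, a contradiction. So $M$ has a positive class, and Theorem \ref{thm_Fried} gives a Birkhoff section. \qed

\noindent{\em Proof of Theorem B: }
If there are uncountably many closed flowlines, then infinitely many have period at most some $t$, and (3) holds. Otherwise Theorem \ref{thm_Split} applies, and all its tori are irrational.

We may assume that there is at least one torus. If $B$ is not constant, add a regular torus. If $B$ is constant, then $Y=fX$ with $f$ a nonconstant integral; add a component of a generic level of $f$ which misses the links and the other tori.

If some piece is thick, Proposition \ref{prop_Thick}(1) gives (3). If none is, Lemma \ref{lem_Thin} shows that the pieces form either a cycle of copies of $T^2\times[0,1]$, or a chain of such copies with a solid torus at each end. These are (1) and (2). \qed

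\begin{cor}
On a closed oriented three-manifold, a nonsingular steady Euler field whose curl does not vanish identically has zero, two, or infinitely many closed flowlines. Zero occurs only on torus bundles.
\end{cor}
\pf If $\nabla\times X=cX$ with $c$ a nonzero constant, then $X$ is a rescaled Reeb field \cite{EG}. It has two or infinitely many closed flowlines by Lin and Liu \cite{LL}. Otherwise apply Theorem B. \qed

\begin{rem}{\em
The hypothesis on the curl is needed. On a surface of genus three, take a closed one-form with four saddles, no other zeros, and no closed leaves. The suspension of the time-one map of its locally Hamiltonian flow is a curl-free Euler flow with exactly four closed flowlines.
}\end{rem}

\begin{rem}{\em
We expect that every nonsingular Euler flow with a closed flowline has a Birkhoff section. The hypothesis on tori was used twice: in Step 4 of Theorem \ref{thm_Split}, and in gluing along rational tori. In both places it allowed us to match the periods of two positive classes on a closed flowline by rescaling. Around a nonseparating torus this is not enough, and one would have to prescribe the periods of a positive class on several closed flowlines at once. We do not know how to do so.
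}\end{rem}

\end{document}
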